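\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=\topsep,label=\alph*.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathsf{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The Extremals of the Generalized Kahn-Saks Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mark a chain in a finite poset, and count linear extensions by the distance
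between two consecutive marks while any number of the other such distances
are prescribed. The resulting sequence is log-concave. We show that every
positive geometric progression in it is flat or doubling, and we
characterize both kinds. This extends the theorem of Van Handel, Yan and
Zeng, in which no distance is prescribed, and also covers the inequalities
of Stanley studied by Ma and Shenfeld. Doubling progressions can always be
recognized in polynomial time. We further characterize equality when sums of
distances are prescribed. There the dichotomy fails completely: one
prescribed distance and one prescribed sum of two distances produce every
positive rational ratio.
\end{abstract}

\maketitle

\section{Introduction}

A positive log-concave sequence satisfies $a_k^2=a_{k-1}a_{k+1}$ exactly
when these three terms form a geometric progression. Log-concavity places no
restriction on the ratio of such a progression. For the classical sequences
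that count linear extensions of a poset, however, very few ratios occur.

There are two such sequences. Stanley \cite{Sta81} counted linear extensions
by the rank of one element, with the ranks of any number of other elements
prescribed. Kahn and Saks \cite{KS84} counted them by the difference of the
ranks of two elements. Both sequences are log-concave by the
Alexandrov-Fenchel inequality, whose equality cases for polytopes were
determined by Shenfeld and Van Handel \cite{SvH23}. In Stanley's sequence
the ratio is always $1$. This was proved in \cite[\S15]{SvH23} without
prescribed ranks, and by Ma and Shenfeld \cite{MS24} in general. For the
sequence of Kahn and Saks, Van Handel, Yan and Zeng \cite{vHYZ} proved that
the ratio is $1$ or $2$ and described the posets that realize each value.
The description for ratio $1$ had essentially been conjectured by Chan, Pak
and Panova \cite{CPP23}.

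The results of \cite{vHYZ} and \cite{MS24} overcome different difficulties.
In the former, the polytopes in the Alexandrov-Fenchel inequality can be
related by a nontrivial scaling, which produces the ratio $2$. In the
latter, the prescribed ranks can make some polytopes so low-dimensional that
additional, so-called critical, equality cases appear. Both phenomena are
present when one prescribes further rank differences in the Kahn-Saks
inequality, as in \cite{CPPcross,RS25}. To our knowledge, the equality cases
of these more general inequalities have not been determined. We determine
them here, for arbitrary posets and any number of constraints.

\subsection{Main results}

Let $P$ be a poset with $n$ elements, and fix a chain
$X=\{x_0<x_1<\cdots<x_m\}$ of \emph{marks}. We assume that $x_0$ is the
least and $x_m$ the greatest element of $P$; such elements can always be
adjoined. In a linear extension $f:P\to[n]$, the space between $x_{i-1}$ and
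$x_i$ is called \emph{gap $i$}, and its length is
$$
  \ell_i(f):=f(x_i)-f(x_{i-1}),\qquad i\in[m].
$$
For $\ell\in\ZZ^m$, let $\nu(\ell)$ be the number of linear extensions with
$\ell(f)=\ell$. We write $\ell(S):=\sum_{i\in S}\ell_i$, and similarly for
other vectors. Coordinate vectors are denoted by $e$.

Fix a partition $\Pi$ of $[m]$ into \emph{blocks}. The \emph{type} of $\ell$
is $(\ell(C))_{C\in\Pi}$, and $N(a)$ is the number of linear extensions
whose gap lengths have type $a\in\ZZ^\Pi$. We distinguish two blocks
$A\ne B$, whose gaps are called \emph{free}, and prescribe the total length
of every other block. Let $N_k$ count the linear extensions that obey these
constraints and in which $A$ has total length $k$. Throughout the paper $k$
is fixed, and $b\in\ZZ^\Pi$ is the vector with $b_A=k-1$ and $b(\Pi)=n-3$
whose entries outside $A,B$ are the prescribed lengths. Thus
$$
  N_{k+1}=N(b+2e_A),\qquad N_k=N(b+e_A+e_B),\qquad N_{k-1}=N(b+2e_B).
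$$
The \emph{generalized Kahn-Saks inequality} states that
\begin{equation}\label{eq:ks}
  N_k^2\ge N_{k-1}N_{k+1}.
\end{equation}
It follows from \cite{Sta81} and \cite[Lemma 4.8]{BLP23} (see also
\cite{RS25}), and a direct proof is contained in section \ref{sec:geom}. The
original Kahn-Saks inequality is the case $m=3$, $A=\{2\}$, $B=\{1,3\}$. In
Stanley's inequalities, all blocks are single gaps and $A,B$ are adjacent.

We call the constraints \emph{simple} if every block other than $A,B$ is a
single gap. There is no restriction on the number of prescribed gaps or on
the sizes of $A$ and $B$.

\begin{thm}[Geometric progressions]\label{thm:ratio}
If the constraints are simple and $N_k>0$, the following are equivalent.
\begin{enumerate}
\item $N_k^2=N_{k-1}N_{k+1}$.
\item $N_{k+1}=\rho N_k=\rho^2N_{k-1}$ for some $\rho\in\{\frac12,1,2\}$.
\end{enumerate}
The value $\rho=2$ requires a gap of $A$ between two gaps of $B$, and
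$\rho=\frac12$ requires a gap of $B$ between two gaps of $A$. In particular,
if $A$ is a single gap, the progression is flat $(\rho=1)$ or doubling
$(\rho=2)$.
\end{thm}

The hypothesis cannot be relaxed to allow even one prescribed block of two
gaps.

\begin{thm}[Arbitrary ratios]\label{thm:sharp}
Let $m=5$, $A=\{2\}$, $B=\{4\}$, with prescribed blocks $\{3\}$ and
$\{1,5\}$. For every rational $\rho>0$, there are a poset and prescribed
lengths such that $N_3=\rho N_2=\rho^2N_1>0$.
\end{thm}

To describe the extremal posets we need some notation. The \emph{range} of
an unmarked element $z$ is the set of gaps in which it can be placed,
$$
  R(z):=\{i\in[m]: z\not<x_{i-1},\ z\not>x_i\}.
$$
It is an interval, both of whose endpoints are nondecreasing in $z$. For
$I\subseteq\Pi$, let $G_I$ be the union of the blocks in $I$, and put
$$
  Q_I:=\{z\in P\setminus X:R(z)\cap G_I\ne\varnothing\},\qquad
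  \rk(I):=|G_I|+|Q_I|.
$$
The following consequence of Hall's theorem decides, in particular, when
$N_k=0$. For the partition into single gaps, compare
\cite[Theorem 1.12]{CPPeff}.

\begin{lem}[Vanishing condition]\label{lem:hall}
Let $a\in\ZZ^\Pi$. There is a linear extension whose type is coordinatewise
at least $a$ if and only if $a(I)\le\rk(I)$ for all $I\subseteq\Pi$.
\end{lem}

A \emph{step} of a linear extension $f$ is a pair $(z,w)$ with
$f(w)=f(z)+1$. It lies in gap $i$ if $f(x_{i-1})\le f(z)<f(x_i)$, so gap $i$
contains $\ell_i(f)$ steps.

\begin{defn}
A pair $(z,w)$ with $z<w$ is a \emph{contact} if it is a step of some linear
extension in which every block $C$ contains at least $b_C$ steps other than
$(z,w)$. A contact \emph{crosses} $U\subseteq P$ if exactly one of $z,w$
belongs to $U$.
\end{defn}

Contacts can be read off from the poset. Each of them is a cover relation,
and a cover relation is a contact precisely when the poset obtained by
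contracting it satisfies the inequalities of Lemma \ref{lem:hall} with
$a=b$. (When two marks are contracted, the gap between them is removed from
its block.)

We say that free gaps are \emph{consecutive} if they are consecutive
elements of $A\cup B$. Exchanging $A$ and $B$ inverts $\rho$, so it is
enough to characterize doubling and flat progressions.

\begin{thm}[Doubling progressions]\label{thm:double}
If the constraints are simple and $N_k>0$, the following are equivalent.
\begin{enumerate}
\item $N_{k+1}=2N_k=4N_{k-1}$.
\item There are consecutive free gaps $i<j<r$, with $j\in A$ and $i,r\in B$,
such that
$$
  \nu(g+e_j)=\nu(g+e_i)+\nu(g+e_r)
$$
for every $g\in\ZZ^m$ of type $b+e_A$ or $b+e_B$.
\item There are consecutive free gaps $i<j<r$, with $j\in A$ and $i,r\in B$,
and a set $U\subseteq P$ that is crossed by no contact, such that
$$
  U\cap X=\{x_i,\ldots,x_{j-1}\}\cup\{x_r,\ldots,x_m\}.
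$$
\end{enumerate}
\end{thm}

Flat progressions admit an additional mechanism. Put
$\sigma(I):=\rk(I)-b(I)$. We call the problem \emph{reduced} if
$N_{k-1},N_{k+1}>0$ and $\sigma(I)\ge1$ for all nonempty $I$. This is only a
normalization: whenever $N_{k-1},N_{k+1}>0$, an explicit deletion yields a
reduced problem and divides the sequence by a constant (Lemma
\ref{lem:reduce}).

\begin{defn}
In a reduced problem, a \emph{critical set} is a set $I\subseteq\Pi$ that is
maximal subject to $\sigma(I)=1$. For such $I$ and $z\in Q_I$, consider the
linear extensions of $X\cup(Q_I\setminus\{z\})$ in which each $C\in I$ has
total length $b_C$. Let $\alpha(z)$ count those in which the first element
greater than $z$ is a mark, and let $\beta(z)$ count those in which the last
element smaller than $z$ is a mark.
\end{defn}

The gaps of a critical set $I$ have room for all but one of the elements of
$Q_I$. The sets $Q_I$ of distinct critical sets are disjoint (Lemma
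\ref{lem:crit}), so $\alpha,\beta$ are well defined. We denote the union of
these sets by $Q$.

\begin{thm}[Flat progressions]\label{thm:flat}
In a reduced problem with simple constraints, the following are equivalent.
\begin{enumerate}
\item $N_{k+1}=N_k=N_{k-1}$.
\item There are consecutive free gaps $i<j$, one in $A$ and one in $B$, such
that $\nu(g+e_i)=\nu(g+e_j)$ for every $g\in\ZZ^m$ of type $b+e_A$ or
$b+e_B$.
\item There are consecutive free gaps $i<j$, one in $A$ and one in $B$, and
$U\subseteq P$ with $U\cap X=\{x_i,\ldots,x_{j-1}\}$, such that one of the
following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No contact crosses $U$.
\item There are a critical set $I$, with a gap before $i$ and a gap after
$j$ and with $Q_I\cap U=\varnothing$, and sets $Z^+,Z^-\subseteq Q_I$, such
that the contacts crossing $U$ are exactly the contacts in
$Z^+\times(P\setminus Q_I)$ and in $(P\setminus Q_I)\times Z^-$, and
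\begin{equation}\label{eq:flatbal}
  \sum_{z\in Z^+}\alpha(z)=\sum_{z\in Z^-}\beta(z).
\end{equation}
\end{enumerate}
\end{enumerate}
\end{thm}

These theorems will be deduced from a characterization that is valid for
every partition. Split each $z\in Q$ into two vertices $z^-,z^+$, and set
$z^-=z^+=z$ for $z\notin Q$. The \emph{contact graph} $\Gamma$ on these
vertices has an edge joining $z^+$ and $w^-$ for each contact $(z,w)$,
except when $z,w\in Q_I$ for the same critical set $I$. For a function $t$
that is defined on the marks, write
$$
  \partial_it:=t(x_i)-t(x_{i-1}),\qquad
  \pi_C(t):=\sum_{i\in C}\partial_it,\qquad \pi:=(\pi_C)_{C\in\Pi}.
$$

\begin{thm}[Arbitrary constraints]\label{thm:general}
In any reduced problem, the following are equivalent for $\rho>0$.
\begin{enumerate}
\item $N_{k+1}=\rho N_k=\rho^2N_{k-1}$.
\item There is a real function $\psi$ on the vertices of $\Gamma$, constant
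on each component, such that $\psi(x_0)=0$, $\pi(\psi)=e_A-\rho e_B$, and
\begin{equation}\label{eq:bal}
  \sum_{z\in Q_I}\alpha(z)\psi(z^+)=\sum_{z\in Q_I}\beta(z)\psi(z^-)
  \quad\text{for every critical set }I.
\end{equation}
\end{enumerate}
\end{thm}

\subsection{Discussion}

\subsubsection{Relation to earlier results}

For $m=3$, $A=\{2\}$, $B=\{1,3\}$, Theorem \ref{thm:ratio} is the dichotomy
of \cite{vHYZ}. There are no critical sets in that case, and Theorems
\ref{thm:double} and \ref{thm:flat} describe the extremals found in
\cite{vHYZ} by a connectivity condition. For Stanley's inequalities, Theorem
\ref{thm:ratio} gives a new proof of the theorem of \cite{MS24} that every
progression is flat. Ma and Shenfeld describe the critical extremals through
the linear extensions of $P$. Theorem \ref{thm:flat} describes them by
conditions on the Hasse diagram and the single equation \eqref{eq:flatbal}.

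Two natural families that are covered by neither paper are the following. If
$A=\{j\}$, $B=\{1,m\}$, and the remaining gaps are prescribed, we obtain the
coordinatewise log-concavity of the joint distribution of rank differences
along a chain \cite{CPPcross,RS25}. If $\Pi=\{A,B\}$, we obtain the
distribution of a sum of several rank differences.

\subsubsection{Complexity}

Chan and Pak \cite{CP24} proved that equality in Stanley's inequality with
two prescribed ranks cannot be decided in the polynomial hierarchy unless
that hierarchy collapses. A counting condition such as \eqref{eq:flatbal} is
therefore to be expected. Our results show that for simple constraints this
obstacle concerns flat progressions only.

\begin{cor}\label{cor:poly}
For simple constraints, one can decide in polynomial time whether
$N_{k+1}=2N_k=4N_{k-1}$. If moreover $A=\{j\}$ and $B=\{1,m\}$, one can
decide in polynomial time whether equality holds in \eqref{eq:ks}. The
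number of marks is part of the input.
\end{cor}

\subsubsection{Ingredients of the proof}

The one deep result that we use is the main theorem of \cite{SvH23}. From
\cite{SvH23,MS24,vHYZ} we also take the idea of propagating the translation
vector in that theorem along cover relations. Critical sets and the
reduction step are combinatorial forms of notions in \cite{SvH23}, which
were developed for Stanley's inequalities in \cite{MS24}.

We avoid any classification of faces by counting contacts with multiplicity.
These multiplicities are the weights of a mixed area measure, and they also
satisfy an elementary telescoping identity. For simple constraints, the
identity turns equality in \eqref{eq:ks} into a linear recurrence for the
individual numbers $\nu(\ell)$. An extremal choice of $\ell$ then shows that
this recurrence has only two or three terms.

\subsection{Organization of this paper}

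Section \ref{sec:suff} develops the combinatorial tools and proves that our
conditions are sufficient. Section \ref{sec:geom} expresses the problem in
terms of mixed volumes, and section \ref{sec:facial} derives Theorem
\ref{thm:general}. The remaining results are proved in section
\ref{sec:proof}.

\section{Sufficiency}\label{sec:suff}

\subsection{A counting identity}

For $g\in\ZZ^m$ and $z<w$, let $W_g(z,w)$ count the linear extensions $f$ in
which $(z,w)$ is a step and $\ell(f)=g+e_i$, where $i$ is the gap of that
step. For a block $D$, let $W_D$ be the sum of $W_g$ over all $g$ of type
$b+e_D$. A linear extension has $n-1=b(\Pi)+2$ steps, so $(z,w)$ is a
contact if and only if $W_D(z,w)>0$ for some $D\in\Pi$.

\begin{lem}\label{lem:id}
For every $t:P\to\RR$, $g\in\ZZ^m$ and $D\in\Pi$,
\begin{align}
  \sum_{i\in[m]}\partial_it\;\nu(g+e_i)
  &=\sum_{z<w}W_g(z,w)\,(t(w)-t(z)),\label{eq:idg}\\
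  \sum_{C\in\Pi}\pi_C(t)\,N(b+e_C+e_D)
  &=\sum_{z<w}W_D(z,w)\,(t(w)-t(z)).\label{eq:idD}
\end{align}
\end{lem}

\begin{proof}
In every linear extension, $\partial_it$ is the sum of $t(w)-t(z)$ over the
steps $(z,w)$ in gap $i$. The left side of \eqref{eq:idg} is thus the sum of
$t(w)-t(z)$ over all linear extensions with a distinguished step $(z,w)$
whose other steps are distributed among the gaps according to $g$.

If $z,w$ are incomparable, exchange them. The step that starts at position
$p$ lies in the gap whose index is the number of marks among the first $p$
elements, so the gaps of all other steps are unchanged. We obtain another
term of the sum with the opposite value. These terms cancel in pairs, which
leaves \eqref{eq:idg}. Summing over $g$ gives \eqref{eq:idD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}:
\emph{(c)$\Rightarrow$(b)$\Rightarrow$(a)}]
Take $t=1_U$ in \eqref{eq:idg}. The right side vanishes for $g$ of type
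$b+e_A$ or $b+e_B$, which is (b). Summing (b) over all $g$ of each of these
two types gives $N_{k+1}=2N_k$ and $N_k=2N_{k-1}$.
\end{proof}

\subsection{Constructing linear extensions}

\begin{proof}[Proof of Lemma \ref{lem:hall}]
The length of a gap exceeds the number of unmarked elements in it by one.
Hence there are at most $\rk(I)$ steps in $G_I$, which proves necessity.
Conversely, if the inequalities hold, Hall's theorem gives a map
$\gamma:P\setminus X\to[m]$ with $\gamma(z)\in R(z)$ that sends at least
$a_C-|C|$ elements into each block $C$. Fix a linear extension $f_0$. Among
such maps, choose one that maximizes $\sum_zf_0(z)\gamma(z)$. If $z<w$ and
$\gamma(z)>\gamma(w)$, both values lie in $R(z)\cap R(w)$, and exchanging
them increases the sum. So $\gamma$ is order-preserving. Placing each $z$ in
gap $\gamma(z)$, and ordering each gap by $f_0$, gives the required linear
extension.
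\end{proof}

The same construction, applied to the maps that send all of $Q_I$ into
$G_I$, shows that some linear extension has exactly $\rk(I)$ steps in $G_I$.

\begin{lem}\label{lem:between}
If $i<r<j$ and $\nu(g+2e_i),\nu(g+2e_j)>0$, then $\nu(g+2e_r)>0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:hall} to the partition into single gaps and pass to
complements. A vector $\ell$ with sum $n-1$ has $\nu(\ell)>0$ if and only if
$$
  \ell(S)\ge\mu(S):=|S|+|\{z\in P\setminus X:R(z)\subseteq S\}|
  \quad\text{for all }S\subseteq[m].
$$
As ranges are intervals, $\mu$ is additive over the maximal intervals of
$S$. It therefore suffices to test intervals. If an interval $S$ contains
$r$, then $(g+2e_r)(S)=g(S)+2\ge\mu(S)$. Otherwise it misses $i$ or $j$,
and $g(S)\ge\mu(S)$.
\end{proof}

\begin{lem}\label{lem:factor}
Restriction is a bijection from the linear extensions of $P$ with $\rk(I)$
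steps in $G_I$ to the pairs consisting of a linear extension of
$P\setminus Q_I$ and a linear extension of $X\cup Q_I$ with $\rk(I)$ steps
in $G_I$.
\end{lem}

\begin{proof}
There are $\rk(I)$ steps in $G_I$ exactly when all of $Q_I$ is placed in
these gaps. Given a pair, fill the gaps outside $G_I$ as in its first member
and the gaps in $G_I$ as in its second. We need only check relations between
$z\in Q_I$, placed in gap $i$, and an unmarked $w\notin Q_I$. As
$i\notin R(w)$, either $w<x_{i-1}$ or $w>x_i$. In the first case $w$
precedes $z$, and $z<w$ is impossible because $z\not<x_{i-1}$. The second
case is symmetric.
\end{proof}

\subsection{Reduction and critical sets}

Suppose that $N_{k-1},N_{k+1}>0$. Then $b_C\ge1$ for all $C$. Lemma
\ref{lem:hall} shows that $\sigma\ge0$, and that $\sigma(I)\ge2$ if $I$
contains $A$ or $B$. Since $Q_{I\cup J}=Q_I\cup Q_J$ and
$Q_{I\cap J}\subseteq Q_I\cap Q_J$, the function $\sigma$ is submodular.
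There is thus a largest set $I_0$ with $\sigma(I_0)=0$, and $A,B\notin I_0$.
By Lemma \ref{lem:hall},
\begin{equation}\label{eq:I0}
  I_0=\{C\in\Pi:N(b+e_A+e_C)=0\}.
\end{equation}

\begin{lem}\label{lem:reduce}
Suppose that $N_{k-1},N_{k+1}>0$. Delete $Q_{I_0}$, and identify $x_{i-1}$
with $x_i$ for each $i\in G_{I_0}$. The resulting problem, with blocks
$\Pi\setminus I_0$, is reduced, and its sequence is a positive multiple of
the original one. Every contact of $P$ avoids $Q_{I_0}$ and is mapped to a
contact of the reduced problem.
\end{lem}

\begin{proof}
After the deletion the gaps in $G_{I_0}$ are always empty, so the
identification changes neither the linear extensions nor the ranges. As
$b(I_0)=\rk(I_0)$, the statement on the sequences follows from Lemma
\ref{lem:factor}. The new value of $\sigma(I)$ is $\sigma(I\cup I_0)$, which
is positive for $I\ne\varnothing$. Finally, a linear extension that
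witnesses a contact has $\rk(I_0)$ other steps in $G_{I_0}$. The contact
therefore lies in a gap outside $G_{I_0}$, while all of $Q_{I_0}$ lies
inside. The image of this extension witnesses the image of the contact.
\end{proof}

In the rest of this section the problem is reduced. A gap is called
\emph{critical} if it belongs to $G_I$ for a critical set $I$. Free gaps are
never critical.

\begin{lem}\label{lem:crit}
Distinct critical sets $I,J$ satisfy $I\cap J=\varnothing$ and
$Q_I\cap Q_J=\varnothing$. Moreover, $N(b+e_C+e_D)=0$ if and only if $C,D$
belong to a common critical set.
\end{lem}

\begin{proof}
By maximality, $\sigma(I\cup J)\ge2$. Submodularity gives
$\sigma(I\cap J)\le0$, so $I\cap J=\varnothing$. Then
$\sigma(I\cup J)=2-|Q_I\cap Q_J|$, so $Q_I\cap Q_J=\varnothing$. The last
assertion follows from Lemma \ref{lem:hall}.
\end{proof}

The weights $\alpha,\beta$ enter through the next lemma.

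\begin{lem}\label{lem:weights}
Let $I$ be a critical set and let $D\in\Pi$.
\begin{enumerate}
\item If $D\in I$, then $W_D(z,w)=0$ whenever $z$ or $w$ belongs to $Q_I$.
\item If $D\notin I$, there is $\kappa>0$ such that for all $z\in Q_I$,
$$
  \sum_{w>z,\,w\notin Q_I}W_D(z,w)=\kappa\,\alpha(z),\qquad
  \sum_{w<z,\,w\notin Q_I}W_D(w,z)=\kappa\,\beta(z).
$$
For simple constraints, the same identities hold for each $W_g$ with $g$ of
type $b+e_D$, with a constant $\kappa\ge0$ that depends on $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be unmarked. Deleting $z$ shows that $W_g(z,w)$ counts the linear
extensions of $P\setminus\{z\}$ with gap lengths $g$ in which $w$ is the
first element greater than $z$. The inverse map inserts $z$ just before $w$.
There is a dual description of $W_g(w,z)$. If $z\in Q_I$, the value of
$\rk(I)$ in $P\setminus\{z\}$ is $b(I)$, which proves (a).

If $D\notin I$, Lemma \ref{lem:factor} splits a linear extension of
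$P\setminus\{z\}$ of type $b+e_D$ into one of $P\setminus Q_I$ and one of
$X\cup(Q_I\setminus\{z\})$. We claim that the first element $w$ greater than
$z$ lies outside $Q_I$ exactly when the first element greater than $z$ in
the second factor is a mark. This is clear if $w\in X\cup Q_I$. Otherwise,
any $z'\in Q_I$ that comes after $w$ lies in a gap $i\in G_I$ beyond $R(w)$.
Then $z<w<x_{i-1}$, and $x_{i-1}$ precedes $z'$, which proves the claim.

Together with the dual argument, this gives (b), where $\kappa$ counts the
linear extensions of $P\setminus Q_I$ whose type agrees with $b+e_D$ outside
$I$. For $C\in I$ we have $N(b+e_C+e_D)>0$ by Lemma \ref{lem:crit}, and
restricting such an extension shows that $\kappa>0$. For simple constraints
the gaps in $G_I$ have individually prescribed lengths, so fixing $g$
restricts only the first factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}:
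\emph{(c)$\Rightarrow$(b)$\Rightarrow$(a)}]
Take $t=1_U$ in \eqref{eq:idg}. In case (i) the right side is zero. In case
(ii) it equals $\kappa(\sum_{Z^+}\alpha-\sum_{Z^-}\beta)=0$ by Lemma
\ref{lem:weights}. This proves (b), and (a) follows by summing over $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}: \emph{(b)$\Rightarrow$(a)}]
Define $t=\psi$ on $P\setminus Q$ and $t=0$ on $Q$. If both elements of a
contact $(z,w)$ lie in $Q_I$ for one critical set $I$, then $t(w)-t(z)=0$.
For every other contact, the equation $\psi(z^+)=\psi(w^-)$ is equivalent to
\begin{equation}\label{eq:edge}
  t(w)-t(z)=1_{z\in Q}\,\psi(z^+)-1_{w\in Q}\,\psi(w^-).
\end{equation}
By Lemma \ref{lem:weights} and \eqref{eq:bal}, the right side of
\eqref{eq:idD} therefore vanishes. Thus
\begin{equation}\label{eq:allD}
  N(b+e_A+e_D)=\rho\,N(b+e_B+e_D)\quad\text{for every }D\in\Pi.
\end{equation}
The cases $D=A$ and $D=B$ give (a).
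\end{proof}

For simple constraints, the same argument applied to \eqref{eq:idg} yields
\begin{equation}\label{eq:rec}
  \sum_{i\in A\cup B}\partial_i\psi\;\nu(g+e_i)=0
  \quad\text{for every $g$ of type $b+e_A$ or $b+e_B$},
\end{equation}
since $\partial_i\psi=0$ on each prescribed gap.

\section{Geometric description of the extremals}\label{sec:geom}

In this section $\Pi$ is arbitrary and $N_{k-1},N_{k+1}>0$. We refer to
\cite{Sch14} for mixed volumes $\V$ and mixed area measures $S$. The support
function $h_M(u):=\max_{t\in M}u(t)$ of a convex body $M$ is regarded as a
function of a linear functional $u$.

\subsection{The geometric construction}

We use slices of the order cone, as in \cite{Sta81,KS84}. Let
$$
  E:=\{t\in\RR^P:t(x_0)=0\},\qquad V:=\{t\in E:\pi(t)=0\}.
$$
The space $V$ has dimension $d:=n-1-|\Pi|$, and we normalize its volume by
the lattice $V\cap\ZZ^P$. For $\lambda\in\RR_{\ge0}^\Pi$, define the
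polytopes
$$
  K(\lambda):=\{t\in E:t\text{ is order-preserving},\ \pi(t)=\lambda\},
  \qquad K_C:=K(e_C),
$$
which lie in translates of $V$. Every $t\in K(\lambda)$ equals
$\int_0^\infty1_{\{t>s\}}\,ds$, and each nonzero indicator in this integral
belongs to one of the $K_C$. Applying $\pi$ shows that those in $K_C$ have
total weight $\lambda_C$. Hence $K(\lambda)=\sum_C\lambda_CK_C$.

Let $\cK$ be the family of $d-2$ polytopes in which $K_C$ appears $b_C-1$
times. For $z<w$, put $u_{zw}(t):=t(z)-t(w)$.

\begin{lem}\label{lem:mv}
For all $C,D\in\Pi$ and every convex body $M\subset V$,
$$
  d!\,\V(K_C,K_D,\cK)=N(b+e_C+e_D),\qquad
  d!\,\V(M,K_D,\cK)=\sum_{z<w}W_D(z,w)\,h_M(u_{zw}).
$$
If $W_D(z,w)>0$, then $u_{zw}|_V\ne0$, and its direction belongs to the
support of $S_{K_D,\cK}$.
\end{lem}

\begin{proof}
Let all $\lambda_C>0$. For a linear extension $f$ of type $a$, let
$\Delta_f$ consist of the $t\in K(\lambda)$ that are nondecreasing along
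$f$. These cells cover $K(\lambda)$ and have disjoint interiors. The
increments of $t$ along the steps of $f$ are unimodular coordinates on $E$.
In these coordinates, $\Delta_f$ is the product of the simplices on which
the increments in block $C$ are nonnegative and sum to $\lambda_C$. Its
volume is therefore $\prod_C\lambda_C^{a_C-1}/(a_C-1)!$. Summing over $f$
and comparing coefficients proves the first identity.

The facets of $\Delta_f$ correspond to the steps $(z,w)$ whose block
contains another step. The primitive outer normal of such a facet is
$u_{zw}|_V$, and its lattice volume is
$\prod_C\lambda_C^{c_C-1}/(c_C-1)!$, where $c_C$ counts the remaining steps
in $C$. If $z,w$ are incomparable, the facet is shared with the cell
obtained by exchanging them. If $z<w$, it lies in the boundary of
$K(\lambda)$, and its relative interior meets no other cell. Now
$d\,\V(M,K(\lambda),\ldots,K(\lambda))$ is the sum, over the facets of
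$K(\lambda)$, of the lattice volume times the value of $h_M$ at the
primitive outer normal \cite[\S5.1]{Sch14}. Comparing coefficients for
$c=b+e_D$ proves the second identity. The last assertion follows because a
measure on the sphere is determined by the integrals of support functions.
\end{proof}

In particular, \eqref{eq:ks} is the Alexandrov-Fenchel inequality for
$K_A,K_B,\cK$. To analyze it, we need the affine hulls of the polytopes.

\begin{lem}\label{lem:span}
For $I\subseteq\Pi$, the affine hull of $\sum_{C\in I}K_C$ is a translate of
the space $V_I$ of all $t\in V$ such that
$$
  \partial_it=0\ \text{ for }i\notin G_I,\qquad
  t(z)=t(x_i)\ \text{ for }z\notin X\cup Q_I,\ i\in R(z).
$$
Its dimension is $\rk(I)-|I|$.
\end{lem}

\begin{proof}
An element of $V_I$ is specified by arbitrary values on $Q_I$ and by
increments on $G_I$ that sum to zero in each block. This gives the
dimension. Every $t\in K_C$ with $C\in I$ satisfies the displayed equations,
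so the sum lies in a translate of $V_I$. Conversely, choose $f$ with
$\rk(I)$ steps in $G_I$. The points of $K(\sum_{C\in I}e_C)$ that are
nondecreasing along $f$ form a product of simplices of dimension
$\rk(I)-|I|$.
\end{proof}

\subsection{Equality cases}

We use \cite[Theorem 2.13]{SvH23} in the following form, which incorporates
Lemmas 2.4 and 2.11 of that paper. For $d=2$ it is the classical equality
condition in Minkowski's inequality.

\begin{thm}[Shenfeld-Van Handel]\label{thm:svh}
Let $\cK$ be a family of $d-2$ polytopes and let $K,L$ be convex bodies in a
$d$-dimensional space, with
$\V(K,L,\cK)^2=\V(K,K,\cK)\V(L,L,\cK)>0$. Then there exist $\rho>0$, a
vector $v$, and finitely many pairs of convex bodies $(M_j,M_j')$ such that,
for every convex body $T$,
$$
  h_K(u)-\rho\,h_L(u)=u(v)+\sum_j\big(h_{M_j}(u)-h_{M_j'}(u)\big)
  \quad\text{on the support of }S_{T,\cK}.
$$
Here $M_j$ is not a translate of $M_j'$, $\V(M_j,M_j',\cK)=0$, and
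$\V(M_j,T,\cK)=\V(M_j',T,\cK)$ for all $T$.
\end{thm}

\begin{prop}\label{prop:geom}
Suppose the problem is reduced and equality holds in \eqref{eq:ks}. Then
there exist $\rho>0$, a function $t\in E$ with $\pi(t)=e_A-\rho e_B$, and
for each critical set $I$ a function $\varphi_I:V_I^*\to\RR$ with
$\varphi_I(0)=0$, such that
\begin{alignat}{2}
  t(w)-t(z)&=\sum_{I\text{ critical}}\varphi_I(u_{zw}|_{V_I})
  &\quad&\text{for every contact }(z,w),\label{eq:g1}\\
  0&=\sum_{z<w}W_A(z,w)\,\varphi_I(u_{zw}|_{V_I})
  &&\text{for every critical set }I.\label{eq:g2}
\end{alignat}
\end{prop}

\begin{proof}
Choose $p_C\in K_C$, and apply Theorem \ref{thm:svh} in $V$ to $K_A-p_A$,
$K_B-p_B$ and the corresponding translates of $\cK$.

We first locate a pair $(M,M')$ provided by the theorem. A mixed volume is
positive if and only if the sum of every subfamily of its arguments has
dimension at least the size of that subfamily \cite[Theorem 5.1.8]{Sch14}.
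If a nonempty subfamily $\cK'$ of $\cK$ involves exactly the blocks in $J$,
Lemma \ref{lem:span} gives
\begin{equation}\label{eq:dim}
  \dim\textstyle\sum\cK'=\dim V_J=b(J)-|J|+\sigma(J)
  \ge|\cK'|+\sigma(J)\ge|\cK'|+1.
\end{equation}
For full-dimensional $T$, it follows that $\V(M,T,\cK)>0$ exactly when $M$
is not a point. As $M,M'$ give the same value and are not translates,
neither is a point. Since $\V(M,M',\cK)=0$, there is thus a subfamily $\cK'$
with
$$
  \dim\big(M+M'+\textstyle\sum\cK'\big)\le|\cK'|+1.
$$
If $\cK'$ were empty, $M,M'$ would be parallel segments. They would have
equal length because $\V(M,T,\cK)=\V(M',T,\cK)>0$, which is excluded. So
\eqref{eq:dim} shows that $\sigma(J)=1$ and that $M,M'$ lie in translates of
$V_J$. After changing $v$, we may assume that $M,M'\subset V_I$ for the
critical set $I\supseteq J$.

Let $\varphi_I$ be the sum of $h_M-h_{M'}$ over the pairs assigned to $I$.
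Then \eqref{eq:g2} follows from Lemma \ref{lem:mv} and
$\V(M,K_A,\cK)=\V(M',K_A,\cK)$.

Now let $(z,w)$ be a contact and let $C\in\Pi$. We have $u_{zw}\le0$ on
$K_C$. As $b_C\ge1$, a linear extension that witnesses the contact has
another step in $C$. The indicator of the elements that follow the first
element of this step is a point of $K_C$ at which $u_{zw}=0$. Thus
$h_{K_C-p_C}(u_{zw})=p_C(w)-p_C(z)$. By Lemma \ref{lem:mv}, the identity in
Theorem \ref{thm:svh} holds at $u_{zw}$. It is \eqref{eq:g1} with
$t=p_A-\rho p_B+v$.
\end{proof}

\section{Facet normals and the contact graph}\label{sec:facial}

To interpret Proposition \ref{prop:geom}, we compute the restrictions of the
facet normals $u_{zw}$ to $V_I$. We say that a contact is \emph{internal} to
$I$ if both its elements belong to $Q_I$, or if it is $(x_{i-1},x_i)$ for
some $i\in G_I$.

\begin{lem}\label{lem:restrict}
Let $(z,w)$ be a contact that is not internal to $I$.
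\begin{enumerate}
\item If $z,w\notin Q_I$, then $u_{zw}=0$ on $V_I$.
\item If $z\in Q_I$, then $u_{zw}=u_{zx}$ on $V_I$, where $x$ is the least
mark above $z$.
\item If $w\in Q_I$, then $u_{zw}=u_{xw}$ on $V_I$, where $x$ is the
greatest mark below $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(z,w)$ be a step in gap $i$ of some linear extension. Then $z=x_{i-1}$
or $i\in R(z)$, and $w=x_i$ or $i\in R(w)$. In case (a) it follows that
$i\notin G_I$, so every $t\in V_I$ has $t(z)=t(x_{i-1})=t(x_i)=t(w)$.

In case (b) we have $w\notin Q_I$, and $x=x_q$ with $q=\max R(z)$. If $w$ is
a mark, then $w=x$ because $w$ covers $z$. Otherwise $i\le q\le\max R(w)$,
so $q\in R(w)$ and $t(w)=t(x)$ on $V_I$. Case (c) is dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}: \emph{(a)$\Rightarrow$(b)}]
Apply Proposition \ref{prop:geom}, and denote the resulting scale by
$\rho'$. For $v\in V_I$, we may replace $t$ by $t-v$ and $\varphi_I(u)$ by
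$\varphi_I(u)+u(v)$. This preserves $\pi(t)$ and \eqref{eq:g1}. It also
preserves \eqref{eq:g2}, by \eqref{eq:idD} applied to $v$. Since
$\pi_C(t)=0$ for every block $C$ in a critical set, we can first arrange in
this way that $\partial_it=0$ on all critical gaps. As $1_{\{z\}}\in V_I$
for $z\in Q_I$, we can then also arrange that $t=0$ on $Q$.

Put $\psi=t$ on $P\setminus Q$. For $z\in Q_I$ with $I$ critical, put
$$
  \psi(z^+):=\varphi_I(u_{zx}|_{V_I}),\qquad
  \psi(z^-):=-\varphi_I(u_{x'z}|_{V_I}),
$$
where $x$ is the least mark above $z$ and $x'$ is the greatest mark below
$z$.

If a contact $(z,w)$ is internal to a critical set $I$, then $t(z)=t(w)$,
and $u_{zw}$ vanishes on $V_J$ for every other critical set $J$ by Lemmas
\ref{lem:crit} and \ref{lem:restrict}. So \eqref{eq:g1} gives
$\varphi_I(u_{zw}|_{V_I})=0$. With Lemma \ref{lem:restrict}, we obtain for
all contacts
$$
  \varphi_I(u_{zw}|_{V_I})=
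  \begin{cases}
    \psi(z^+)&\text{if }z\in Q_I,\ w\notin Q_I,\\
    -\psi(w^-)&\text{if }z\notin Q_I,\ w\in Q_I,\\
    0&\text{otherwise}.
  \end{cases}
$$
For the contacts that define edges of $\Gamma$, equation \eqref{eq:g1} now
becomes \eqref{eq:edge}. Hence $\psi$ is constant on the components of
$\Gamma$. By Lemma \ref{lem:weights}(b), equation \eqref{eq:g2} becomes
\eqref{eq:bal}. We have proved (b) with $\rho'$ in place of $\rho$, and the
implication (b)$\Rightarrow$(a) shows that $\rho'=\rho$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Except in section \ref{sec:examples}, we assume that the constraints are
simple, and we identify a prescribed gap with its block. Suppose that
$N_{k+1}=\rho N_k=\rho^2N_{k-1}>0$. By Lemma \ref{lem:reduce} we may assume
that the problem is reduced. Let $\psi$ be given by Theorem
\ref{thm:general}, so that \eqref{eq:allD} and \eqref{eq:rec} hold.

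To a maximal interval $\{p+1,\ldots,q\}$ of noncritical gaps we associate
the \emph{region}
$$
  Y:=\{z\in P:x_p\le z\le x_q\}.
$$
It is disjoint from $Q$, so $\psi(z)=\psi(w)$ for every contact with
$z,w\in Y$. Gap $p$ is critical if $p\ge1$, and gap $q+1$ is critical if
$q<m$.

\begin{lem}\label{lem:region}
Let $(z,w)$ be a contact. If $z\in Y\setminus\{x_q\}$ and $w\notin Y$, then
$w$ is unmarked and $q+1\in R(w)$. If $w\in Y\setminus\{x_p\}$ and
$z\notin Y$, then $z$ is unmarked and $p\in R(z)$.
\end{lem}

\begin{proof}
In the first case, $(z,w)$ is a step in a gap $i$ with $p<i\le q$. As
$x_i\in Y$, the element $w$ is unmarked and $i\in R(w)$. Moreover $w>x_p$,
so $w\not<x_q$ and $\max R(w)>q$. The second case is dual.
\end{proof}

\subsection{Two free gaps}

The following lemma is due to Ma and Shenfeld \cite{MS24} when the two gaps
are adjacent. We need it for gaps in arbitrary position.

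\begin{lem}\label{lem:two}
If all blocks are single gaps, then $\rho=1$.
\end{lem}

\begin{proof}
By symmetry, let $A=\{i\}$ and $B=\{j\}$ with $i<j$. No gap between them is
critical, by Lemmas \ref{lem:between} and \ref{lem:crit}. Let $Y$ be the
region with $p<i<j\le q$, and put $U:=\{z\in Y:\psi(z)=1\}$. On the marks,
$\psi$ equals $0$ before gap $i$, $1$ between the two gaps, and $1-\rho$
after gap $j$. Thus $\pi(1_U)=e_A-e_B$ and $x_p,x_q\notin U$.

Let $D=\{q+1\}$ if $q<m$, and $D=A$ otherwise. A contact $(z,w)$ with
$z\in U$ and $w\notin U$ has $w\notin Y$. So $W_D(z,w)=0$ by Lemmas
\ref{lem:region} and \ref{lem:weights}(a). Taking $t=1_U$ in \eqref{eq:idD}
gives
$$
  N(b+e_A+e_D)\ge N(b+e_B+e_D).
$$
The right side is positive by Lemma \ref{lem:crit}, so \eqref{eq:allD}
yields $\rho\ge1$. The dual argument, with $D=\{p\}$ if $p\ge1$ and $D=A$
otherwise, yields $\rho\le1$.
\end{proof}

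\subsection{The possible ratios}

Write $c_i:=\partial_i\psi$. These numbers vanish on the prescribed gaps,
and $c(A)=1$, $c(B)=-\rho$.

\begin{lem}\label{lem:pair}
Let $i\in A$ and $j\in B$ satisfy $c_i,c_j\ne0$. Then $c_i=-c_j$, and no gap
strictly between $i$ and $j$ is free or critical.
\end{lem}

\begin{proof}
Consider the vectors $\ell$ with $\nu(\ell)>0$ whose type is $b+2e_A$,
$b+e_A+e_B$ or $b+2e_B$. Let $\cL$ consist of those that minimize
$\ell_i+\ell_j$. If $\ell\in\cL$ and $\ell(A)\ge k$, we may apply
\eqref{eq:rec} to $g=\ell-e_i$. By minimality, $\nu(g+e_r)=0$ for every free
gap $r\ne i,j$. Therefore
$$
  c_i\,\nu(\ell)+c_j\,\nu(\ell-e_i+e_j)=0,
$$
and in particular $\ell-e_i+e_j\in\cL$. If $\ell(A)\le k$, the same holds
with $i$ and $j$ exchanged. Starting from any element of $\cL$, we thus find
$g$ of type $b$ such that
$$
  g+2e_j,\quad g+e_i+e_j,\quad g+2e_i
$$
all belong to $\cL$. Their values under $\nu$ form a positive geometric
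progression with ratio $-c_j/c_i$. Lemma \ref{lem:two}, applied to the
problem in which every gap $r\ne i,j$ has prescribed length $g_r$, shows
that $c_i=-c_j$.

If $r$ lies strictly between $i$ and $j$, then $\nu(g+2e_r)>0$ by Lemma
\ref{lem:between}. By minimality $r$ is not free, and by Lemma
\ref{lem:crit} it is not critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Clearly (b) implies (a), and (a) puts us in the setting of this section. Let
$F:=\{i:c_i\ne0\}$, which meets both $A$ and $B$. By Lemma \ref{lem:pair},
every element of $F\cap A$ is a neighbor of every element of $F\cap B$ in
the ordered set $A\cup B$. Hence $F$ consists of two or three consecutive
free gaps that alternate between the two blocks. Moreover, $c$ takes one
value on $F\cap A$ and the opposite value on $F\cap B$. Thus
$\rho=|F\cap B|/|F\cap A|$, and all assertions follow.
\end{proof}

\subsection{The case $\rho=2$}

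\begin{proof}[Proof of Theorem \ref{thm:double}: \emph{(a)$\Rightarrow$(c)}]
By Lemma \ref{lem:reduce}, the preimage of a set $U$ that satisfies (c) in
the reduced problem satisfies (c) in the original one. So we may again
assume that the problem is reduced.

The preceding proof shows that $F=\{i<j<r\}$ consists of consecutive free
gaps with $j\in A$, $i,r\in B$ and $(c_i,c_j,c_r)=(-1,1,-1)$. Thus $\psi=-1$
on the marks listed in (c), and $\psi=0$ on the other marks. By Lemma
\ref{lem:pair}, there is a region $Y$ with $p<i<r\le q$. Define
$$
  U:=\{z\in Y:\psi(z)=-1\}\cup\{z\in P:z\ge x_p,\ z\not\le x_q\}.
$$
Then $U\cap X$ is as required, and $\pi(1_U)=2e_B-e_A$.

Let $(z,w)$ be a contact with $z\in U$. Then $w\ge x_p$. If $w\not\le x_q$,
then $w\in U$ by definition. Otherwise $z,w\in Y$ and $\psi(w)=\psi(z)=-1$,
so again $w\in U$. For $t=1_U$, every term on the right side of
\eqref{eq:idD} is therefore nonnegative. The left side vanishes for every
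$D$ by \eqref{eq:allD}. Hence all these terms vanish, and no contact crosses
$U$.
\end{proof}

\subsection{The case $\rho=1$}

Here we also need to know that $\psi$ is determined by its values on the
marks. By Lemma \ref{lem:weights}, for $z\in Q$ the vertex $z^+$ is isolated
in $\Gamma$ exactly when $\alpha(z)=0$, and $z^-$ is isolated exactly when
$\beta(z)=0$.

\begin{lem}\label{lem:anchor}
Every $z\in P\setminus Q$ is connected in $\Gamma$ to a mark $x\ge z$ and to
a mark $x'\le z$. For $z\in Q$, each of $z^+,z^-$ is either isolated or
adjacent to an element of $P\setminus Q$.
\end{lem}

\begin{proof}
Let $z$ be unmarked. If $z\in Q$, let $I$ be the critical set with
$z\in Q_I$, and assume $\alpha(z)>0$. Otherwise let $I=\varnothing$. By
iteration and duality, it suffices to find a contact $(z,w)$ with
$w\notin Q$.

Let $r$ be the first critical gap after $R(z)$. Put $D=\{r\}$ if $r$ exists
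and $r\notin G_I$, and $D=A$ otherwise. There is $w\notin Q_I$ with
$W_D(z,w)>0$. For $z\in Q$, this follows from Lemma \ref{lem:weights}(b).
For $z\notin Q$, we have $\sigma(J)\ge2$ whenever $z\in Q_J$, so
$P\setminus\{z\}$ has a linear extension of type $b+e_D$ by Lemma
\ref{lem:hall}. We then take for $w$ its first element greater than $z$.

Suppose that $w\in Q_J$ for a critical set $J\ne I$. Then $R(w)$ contains a
gap of $G_J$, while $R(z)$ does not. As $R(w)$ meets $R(z)$ and does not
begin before it, $r$ exists and belongs to $R(w)$. Lemma \ref{lem:crit}
gives $r\in G_J$. Thus $D\in J$, contradicting Lemma \ref{lem:weights}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}: \emph{(a)$\Rightarrow$(c)}]
Now $F=\{i<j\}$ consists of consecutive free gaps, one in each block, and
there is a region $Y$ with $p<i<j\le q$. After changing the sign of $\psi$
if necessary, we have $\psi=1$ on $x_i,\ldots,x_{j-1}$ and $\psi=0$ on the
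other marks. By Lemma \ref{lem:anchor}, $\psi$ takes only the values $0,1$
on vertices that are not isolated, and
$$
  U:=\{z\in P\setminus Q:\psi(z)=1\}
  \subseteq\{z:x_i\le z\le x_{j-1}\}\subseteq Y\setminus\{x_p,x_q\}.
$$
Let $Z^\pm$ consist of the $z\in Q$ such that $z^\pm$ is not isolated and
$\psi(z^\pm)=1$. A contact $(z,w)$ that crosses $U$ defines an edge of
$\Gamma$, so it belongs to $Z^+\times U$ or to $U\times Z^-$. If $Z^+$ and
$Z^-$ are both empty, we obtain (i).

Suppose they are not both empty. By Lemma \ref{lem:anchor}, every $z\in Z^+$
is part of a contact $(z,w)$ with $w\in U$, so $p\in R(z)$ by Lemma
\ref{lem:region}. Likewise $q+1\in R(z)$ for all $z\in Z^-$. Each of
$Z^+,Z^-$ is therefore contained in $Q_J$ for a single critical set $J$.
Equation \eqref{eq:bal} states that
$$
  \sum_{z\in Z^+\cap Q_J}\alpha(z)=\sum_{z\in Z^-\cap Q_J}\beta(z)
  \quad\text{for every critical set }J,
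$$
and all terms in these sums are positive. It follows that $Z^+,Z^-$ are both
nonempty, that they lie in the same $Q_I$ with $p,q+1\in G_I$, and that
\eqref{eq:flatbal} holds.

Finally, a contact $(z,w)$ with $z\in Z^+$ and $w\notin Q_I$ has
$\psi(w^-)=1$. As $w\notin Z^-$, this forces $w\in U$, so the contact
crosses $U$. The same reasoning applies to $Z^-$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
The condition in Lemma \ref{lem:hall} is a bipartite matching problem. In
polynomial time we can therefore decide which of $N_{k-1},N_k,N_{k+1}$
vanish, which settles both questions unless all three are positive. In that
case we can reduce the problem using \eqref{eq:I0} and list the contacts. A
set $U$ with given marks that is crossed by no contact exists exactly when
no path of contacts, traversed in either direction, joins one of these marks
to a mark outside the given set. This decides Theorem \ref{thm:double}(c)
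and case (i) of Theorem \ref{thm:flat}(c). If $A=\{j\}$ and $B=\{1,m\}$, the
ratio $\frac12$ is excluded. So is case (ii), since any two consecutive free
gaps include the first or the last gap.
\end{proof}

\subsection{Explicit examples}\label{sec:examples}

To add an element or a chain with range $\{p+1,\ldots,q\}$ means to place it
above $x_p$ and below $x_q$, with no further relations beyond those forced
by transitivity. We first note that doubling occurs with any number of
prescribed gaps.

\begin{example}
Add to $X$ two chains of $L$ elements, with ranges $\{1,\ldots,m-1\}$ and
$\{2,\ldots,m\}$. Fix positive $\ell_2,\ldots,\ell_{m-1}$ such that
$s:=\sum_{i=2}^{m-1}(\ell_i-1)\le L$. Each of the $s$ unmarked positions
between $x_1$ and $x_{m-1}$ can be given to either chain, and these choices
determine the linear extension. The count is $2^s$, which doubles in each of
the $m-2$ lengths.
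\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $\rho=s/t$ with positive integers $s,t$, and put $u:=s+t$. Add to
$x_0<\cdots<x_5$ individual elements with the following ranges:
$$
\begin{array}{c|cccccc}
  \text{range}&\{1\}&\{1,2\}&\{2,3\}&\{3,4\}&\{4,5\}&\{5\}\\\hline
  \text{number}&t&s&s&t&t&s
\end{array}
$$
Elements with overlapping ranges are incomparable. A linear extension is
thus an assignment of the elements to gaps in their ranges, together with an
arbitrary ordering of each gap.

Prescribe $\ell_1+\ell_5=2u+1$ and $\ell_3=u$. Exactly one of the $2u$
elements whose range meets $\{1,5\}$ must be placed in gap $2$ or $4$. So
must exactly one of the $u$ elements whose range contains $3$. In each of
these two groups, there are $s$ choices for gap $2$ and $t$ choices for gap
$4$. Whatever the choices, gaps $1,3,5$ can be ordered in
$\kappa=u!\,((u-1)!)^2$ ways. If the two displaced elements share a gap,
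they can be ordered in two ways. Hence
$$
  N_1=2\kappa t^2,\qquad N_2=2\kappa st,\qquad N_3=2\kappa s^2,
$$
as required.
\end{proof}

This construction uses two critical sets and produces only three nonzero
terms. With more blocks, the progressions can be made arbitrarily long.

\begin{example}
For each $r=2,\ldots,T$, take three successive gaps, called left, middle and
right. Add a chain of $L$ elements whose range consists of the left and
middle gap, and another whose range consists of the middle and right gap.
Let the block $C_r$ consist of middle gap $r$ and, if $r<T$, left gap $r+1$.
Let $C_1$ consist of the remaining gaps. Given integers $\tau_r\ge0$ with
sum at most $L$, require that $C_r$ hold $L+\tau_r$ unmarked elements for
$2\le r<T$, and that $C_T$ hold $\tau_T$.

Suppose that middle gap $r$ holds $n_r$ elements, of which $j_r$ come from
the first chain. The constraints say that $n_r=\tau_r+j_{r+1}$, where
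$j_{T+1}=0$; in particular $n_r\le L$. Since
$\sum_j\binom{n_r}{j}(r-1)^j=r^{n_r}$, summing successively over
$j_2,\ldots,j_T$ shows that the number of linear extensions is
$$
  \sum_{j_2,\ldots,j_T}\ \prod_{r=2}^T\binom{n_r}{j_r}
  =\prod_{r=2}^Tr^{\tau_r}.
$$
For distinct positive integers $s,t$, the choice $A=C_{2s}$, $B=C_{2t}$
gives a geometric progression with ratio $s/t$ and any desired number of
terms.
\end{example}

\end{document}
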